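\documentclass[final,leqno]{siamltex}

\usepackage{amsmath,amssymb}

\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title{Inverse scattering for a non-Gaussian random source in an unknown medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper studies the Helmholtz equation in two and three dimensions when the refractive index, the attenuation coefficient, and the random source are all unknown. The source is a non-Gaussian white noise which is active on a neighborhood of the inhomogeneity. The wave field is recorded at one frequency by finitely many exterior receivers. Three results are obtained. First, the law of the field at six generic receivers in the plane, or nine in space, determines a bounded measurable medium and the L\'evy measure of the source, whatever Gaussian background is superposed. Second, for Poisson sources and seven, respectively twelve, receivers, the recovery of a smooth medium is Lipschitz stable with a loss of four derivatives. H\"older stability also holds for $\alpha$-stable white noise with any $\alpha<2$. Third, the loss of four derivatives is optimal, while for Gaussian sources no finite set of receivers gives uniqueness. The proofs combine the L\'evy--Khintchine formula with the rigidity of conformal maps.
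\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Non-Gaussian Random Sources}{Non-Gaussian Random Sources}

\section{Introduction}

In passive imaging, one listens to the waves that a body emits by itself and tries to infer what is inside it. Examples arise in helioseismology, seismology, and aeroacoustics. The emitters are not controlled and are usually modeled by a random source \cite{D79}. In many applications the medium is no better known than the source, and both have to be found from the same recordings.

In this paper, the wave field satisfies
\begin{equation}\label{eq:model}
\Delta u+Vu=f\quad\text{in }\R^d,\qquad V(x)=k^2n(x)+{\rm i}k\sigma(x),
\end{equation}
where $d=2$ or $3$ and the wavenumber $k>0$ is fixed. The real refractive index $n$ and the attenuation coefficient $\sigma\ge0$ are bounded and unknown. Outside a compact set, $V$ equals a known constant $\kappa^2=k^2+{\rm i}k\sigma_0$ with $\sigma_0\ge0$. The field $u$ is outgoing: it satisfies the Sommerfeld condition if $\sigma_0=0$ and decays if $\sigma_0>0$.

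Most of the existing theory concerns a Gaussian source in a known medium. The white noise model was treated in \cite{BCL16}. Following \cite{LPS08}, the micro-correlation strength of a microlocally isotropic source was recovered from high frequency data in \cite{LHL}. Li and Wang \cite{LW} extended this to fractional Gaussian fields and constant attenuation. They asked what can be done if the medium is inhomogeneous, or if the medium and the source are both random. Known inhomogeneous media are considered in \cite{LL,QXZ}. For the Schr\"odinger equation, an unknown potential is recovered in \cite{LLM1,LLM2} by adding active measurements at high frequencies.

Less is available at a fixed frequency. In a known medium, the covariance of the field determines the strength of a white noise source \cite{D79,HRS}. The stability is logarithmic and cannot be of H\"older type; see \cite{MH}. For unknown media, uniqueness was proved in \cite{AHN} under spherical symmetry. The closest result is due to M\"uller and Hohage \cite{MuH}. They determine a complex potential, in the presence of an unknown interior source, from covariances on two enclosing surfaces and a known nondegenerate exterior noise. Their stability estimate is at best logarithmic, and they show that one surface may be insufficient. Logarithmic stability is also the best possible for the Schr\"odinger equation with full active boundary data \cite{M01}.

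In this work, we show that these limitations disappear if the source is not Gaussian. The source is a L\'evy white noise, which can have exactly the same covariance as a Gaussian one. The data are the law $P$ of the field at $m$ exterior points. There are three main results.

First, if $m\ge3d$ and the receivers are generic, then $P$ determines $V$, the source region, and the L\'evy measure of the source (Theorem \ref{tm:unique}). In particular, it determines the micro-correlation strength of the non-Gaussian part whenever that is finite. The medium need only be bounded and measurable. No smallness or genericity is imposed on the medium or the source, and an arbitrary unknown Gaussian field may be added to the source. The theorem applies to every realization of a bounded random medium. It therefore answers the two questions of \cite{LW} for this class of sources.

Second, the recovery is H\"older stable (Theorem \ref{tm:stable}). Let $\delta$ be the bounded Lipschitz distance between two laws. For Poisson sources, media bounded in $C^s$ with $s>4$, and $m\ge d(d+5)/2$, we prove
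\[
\sup_{\|\varphi\|_{C^4}\le1}\Big|\int(V_1-V_2)\varphi\,dy\Big|\le C\delta,\qquad
\|V_1-V_2\|_{L^1}\le C\delta^{\frac{s}{s+4}}.
\]
A H\"older estimate also holds for $\alpha$-stable white noise, $0<\alpha<2$, with a Gaussian background of fixed size. In both cases the medium can be estimated at a polynomial rate from independent snapshots.

Third, the exponent $s/(s+4)$ is optimal, and uniqueness fails for Gaussian sources whatever the finite number of receivers (Propositions \ref{ps:sharp} and \ref{ps:gauss}).

The starting point is that the L\'evy measure of $P$ lives on the cone generated by the vectors $(G(x_j,y))_{j\le m}$, where $G$ is the Green function and $y$ ranges over the source region. This is a form of internal data, but neither the point $y$ nor a complex factor depending on $y$ is known. We show that the equation forces any relabeling of the points to be conformal, and that the background and the receivers then force it to be the identity.

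Several ingredients have precedents. That non-Gaussian inputs make a linear mixing identifiable is the principle of independent component analysis \cite{C94}. Unordered Green vectors were learned numerically from sparse sources in \cite{MNPT}. Unknown interior events were used with arrival time data in \cite{HILS}, and a wave equation with L\'evy forcing in a known medium appears in \cite{HZ}. Embedding a domain by solutions goes back, in inverse problems, to works such as \cite{LLS}, and the conformality argument is that of Fuglede and Ishihara \cite{F78,I79}. The use of $d(d+3)/2$ solutions is taken from the theory of labeled internal data \cite{BU13}, and Runge approximation was combined with a Whitney type reduction in \cite{AC}.

Two restrictions should be kept in mind. The source must be active throughout a neighborhood of the inhomogeneity. Moreover, the data consist of many independent snapshots at one frequency, whereas the ergodic results of \cite{LHL,LW} use one realization at all frequencies.

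The rest of the paper has four sections. Section \ref{sec:source} describes the source. Section \ref{sec:direct} treats the direct problem and the choice of receivers. Uniqueness, stability, and optimality are proved in Section \ref{sec:inverse}. Section \ref{sec:conc} lists some open questions.

\section{Random source}\label{sec:source}

Let $D\subset\R^d$ be a bounded connected Lipschitz domain and $\C_*=\C\setminus\{0\}$. Let $\nu(dy,da)=\nu(y,da)dy$ be a measure on $D\times\C_*$ with $\int\min(|a|^2,1)\,d\nu<\infty$, and let $\Pi$ be a Poisson random measure with intensity $\nu$. We consider
\begin{equation}\label{eq:f}
f=f_G+\int_{|a|>1}a\delta_y\,\Pi(dy,da)+\int_{|a|\le1}a\delta_y\,(\Pi-\nu)(dy,da).
\end{equation}
Here $f_G$ is a Gaussian random element of $H^{-2}(\R^d)$, supported in $\overline D$ and independent of $\Pi$. Its mean and covariance are arbitrary. It may be zero, or one of the fractional Gaussian sources of \cite{LW}. We call $\nu$ the L\'evy measure of the source.

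\begin{assumption}\label{as:f}
The source has the form \eqref{eq:f}, and $\nu(O\times\C_*)>0$ for every nonempty open set $O\subset D$. The medium satisfies $V\in L^\infty(\R^d)$, $\Im V\ge0$, and $\supp(V-\kappa^2)\subset D$.
\end{assumption}

If $\nu$ is finite, then $f$ is, up to its Gaussian part and mean, a shot noise $\sum_i a_i\delta_{y_i}$ with random positions and amplitudes. Infinite measures give sources with infinitely many jumps in every open subset of $D$, such as gamma and stable white noise. The amplitudes may be real or complex, and their distribution may depend on $y$. If
\[
\mu(y)=\int|a|^2\,\nu(y,da)
\]
is integrable, then the covariance operator of $f-f_G$ is multiplication by $\mu$. Thus $\mu$ is its micro-correlation strength.

All pairings $\langle\cdot,\cdot\rangle$ below are bilinear, and $\C^m$ is identified with $\R^{2m}$ when laws are discussed.

\begin{lemma}\label{lm:levy}
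Almost surely $f\in H^{-2}(\R^d)$. For $\varphi\in H^2(\R^d;\C^m)$, the vector $\langle f,\varphi\rangle$ is infinitely divisible. Its L\'evy measure is the image of $\nu$ under $(y,a)\mapsto a\varphi(y)$, restricted to $\C^m\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $d<4$, the norm $\|\delta_y\|_{H^{-2}}$ is a finite constant. The first integral in \eqref{eq:f} is a finite sum. The second converges in $L^2(\Omega;H^{-2})$ by the isometry for compensated Poisson integrals. The exponential formula for $\Pi$ gives the characteristic function of $\langle f,\varphi\rangle$ in L\'evy--Khintchine form, with the stated measure.
\end{proof}

Recall that an infinitely divisible law determines its L\'evy measure \cite[Theorem 8.1]{S99}. Adding an independent Gaussian vector does not change this measure.

\section{Direct scattering problem}\label{sec:direct}

In this section, we solve the direct problem and show that generic receivers separate the points of $\overline D$ to second order.

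\subsection{Green function and well-posedness}

We use the following standard facts; the arguments of \cite[Chapter 8]{CK13} apply also to bounded $V$ and to $\sigma_0>0$. A solution of $\Delta v+Vv=0$ in a connected open set vanishes identically if it vanishes on an open subset. The outgoing resolvent
\[
\mathcal R=(\Delta+V)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}
\]
exists and has a symmetric kernel $G$. It depends continuously on $V\in L^\infty$ while $\supp(V-\kappa^2)$ stays in a fixed compact set. If $G_0$ is the kernel for $V=\kappa^2$, then
\begin{equation}\label{eq:G}
G(x,\cdot)=G_0(x,\cdot)-\mathcal R\big((V-\kappa^2)G_0(x,\cdot)\big),\qquad x\notin\overline D.
\end{equation}

\begin{theorem}\label{tm:direct}
Under Assumption \ref{as:f}, equation \eqref{eq:model} has almost surely a unique outgoing solution $u\in L^2_{\rm loc}$. For $x\notin\overline D$, it is given by $u(x)=\langle f,G(x,\cdot)\rangle$.
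\end{theorem}

\begin{proof}
Define $u$ by $\langle u,\varphi\rangle=\langle f,\mathcal R\varphi\rangle$ for $\varphi\in L^2_{\rm comp}$. Since $\mathcal R(\Delta+V)\varphi=\varphi$ for $\varphi\in C_0^\infty$, this solves \eqref{eq:model}. Taking $\varphi$ supported outside $\overline D$ gives the formula, which shows that $u$ is outgoing. The difference of two solutions is an outgoing $H^2_{\rm loc}$ solution of the homogeneous equation, and hence is zero.
\end{proof}

Given receivers $x_1,\dots,x_m\notin\overline D$, put
\[
g(y)=\big(G(x_1,y),\dots,G(x_m,y)\big),\qquad
\mathcal C=\{ag(y):a\in\C,\ y\in\overline D\}.
\]
Near $\overline D$ we have $\Delta g+Vg=0$ and $g\in W^{2,p}$ for all $p<\infty$. A snapshot is the vector
\[
Z=\big(u(x_1),\dots,u(x_m)\big)+\zeta=\langle f,g\rangle+\zeta,
\]
where $\zeta$ is an independent Gaussian measurement error, possibly zero. Its law is denoted by $P$. By Lemma \ref{lm:levy}, the L\'evy measure of $P$ is
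\begin{equation}\label{eq:Lambda}
\Lambda(A)=\nu\{(y,a):ag(y)\in A\},\qquad A\subset\C^m\setminus\{0\}.
\end{equation}

\subsection{Receivers in general position}

The reduced jet of a function $v$ consists of $v$, $\nabla v$, and the trace-free part of $D^2v$. It has $r=d(d+3)/2$ components. For $p\in\C$, $b\in\C^d$, and a symmetric trace-free complex matrix $S$, define
\[
J(y)(p,b,S)=p\,g(y)+b\cdot\nabla g(y)+S:D^2g(y)\in\C^m,
\]
where $S:D^2=\sum S_{ij}\partial_i\partial_j$. The map $J(y)$ is injective exactly when the reduced jets of the components of $g$ at $y$ span $\C^r$.

\begin{definition}
The receivers are admissible for $(V,D)$ if the following hold.
\begin{itemize}
\item[(R1)] They are distinct and do not lie in one affine hyperplane.
\item[(R2)] For distinct $y,y'\in\overline D$, the vectors $g(y)$ and $g(y')$ are linearly independent over $\C$. So are $g(y)$ and $v\cdot\nabla g(y)$ for every unit vector $v\in\R^d$.
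\item[(R3)] $J(y)$ is injective for almost every $y\in D$.
\end{itemize}
They are strongly admissible if, in addition, $V\in C^1$ and $J(y)$ is injective for every $y\in\overline D$.
\end{definition}

Condition (R2) implies that $g\ne0$ on $\overline D$, so that $\mathcal C$ is closed. By compactness and Taylor's formula, it also gives
\begin{equation}\label{eq:bilip}
|y-y'|+|a-1|\le C|ag(y')-g(y)|,\qquad y,y'\in\overline D,\ a\in\C.
\end{equation}

Let $U$ be any open ball with $\overline U\cap\overline D=\emptyset$. By \eqref{eq:G}, the map $x\mapsto G(x,\cdot)$ is real analytic on $U$ with values in $W^{2,p}$ of a neighborhood of $\overline D$. It is therefore analytic with values in $C^{1,\beta}$ for every $\beta<1$, and in $C^{2,\beta}$ if $V\in C^1$. Expanding in power series, we may choose representatives so that, for almost every $y\in D$, the reduced jet of $G(x,\cdot)$ at $y$ is analytic in $x\in U$.

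\begin{lemma}\label{lm:span}
As $x$ ranges over $U$,
\begin{itemize}
\item[(i)] the vectors $(G(x,y),G(x,y'))$ span $\C^2$ for distinct $y,y'\in\overline D$;
\item[(ii)] the vectors $(G(x,y),v\cdot\nabla_yG(x,y))$ span $\C^2$ for $y\in\overline D$ and $|v|=1$;
\item[(iii)] the reduced jets of $G(x,\cdot)$ at $y$ span $\C^r$ for almost every $y\in D$, and for every $y\in\overline D$ if $V\in C^1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first recall the Runge property. Let $\omega$ be a ball, or a union of two balls with disjoint closures, with $\overline\omega\cap\overline U=\emptyset$. Suppose that $\varphi\in L^2(\omega)$ annihilates all $G(x,\cdot)$ with $x\in U$. Then $\mathcal R\varphi$ vanishes on $U$, and hence outside $\overline\omega$. Thus $\mathcal R\varphi\in H_0^2(\omega)$, and $\varphi=(\Delta+V)\mathcal R\varphi$ annihilates every solution in $L^2(\omega)$. By the Hahn--Banach theorem and interior estimates, every such solution is a limit of linear combinations of the $G(x,\cdot)$ in $W^{2,p}_{\rm loc}(\omega)$. The convergence holds in $C^2_{\rm loc}(\omega)$ if $V\in C^1$.

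Next, let $y_0\in\overline D$, let $B$ be the unit ball, and let $H$ be a harmonic polynomial. For small $\rho$, the problem
\[
\Delta v+\rho^2V(y_0+\rho\,\cdot)v=0\ \text{ in }B,\qquad v=H\ \text{ on }\partial B
\]
is solvable. As $\rho\to0$, we have $v\to H$ in $W^{2,p}(B)$, and in $C^2(\overline B)$ if $V\in C^1$. The reduced jets of harmonic polynomials of degree at most two fill $\C^r$. Scaling back and using the Runge property, we obtain (i), (ii), and the second part of (iii).

Suppose that (iii) fails on a set $E$ of positive measure, and let $y_0$ be a density point of $E$. By the Runge property, the determinant of the reduced jets of any $r$ solutions in $L^2(y_0+\rho B)$ vanishes almost everywhere on $E\cap(y_0+\rho B)$. Take the solutions above for a basis of the harmonic polynomials of degree at most two. After rescaling, their determinant converges in $L^1(B)$ to a nonzero constant. However, it vanishes on a subset of $B$ whose measure tends to $|B|$. This is a contradiction.
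\end{proof}

\begin{lemma}\label{lm:count}
Let $T$ be a $\sigma$-compact subset of a Euclidean space, of Hausdorff dimension at most $p$. Let $F:U\times T\to\C^q$ be real analytic in $x$. Assume that all its $x$-derivatives are locally $\beta$-H\"older continuous on $U\times T$, and that the values of $F(\cdot,t)$ span $\C^q$ for every $t$. If $m-q+1>p/\beta$, then for almost every $(x_1,\dots,x_m)\in U^m$, the vectors $F(x_j,t)$ span $\C^q$ for all $t\in T$.
\end{lemma}

\begin{proof}
Suppose that the $F(x_j,t)$ span a space of dimension $l<q$. After relabeling, the first $l$ of them form a basis. Some minor of order $l+1$ of
\[
\big(F(x_1,t),\dots,F(x_l,t),F(x,t)\big)
\]
is not identically zero in $x$. Its real or imaginary part is then a nonzero analytic function of $x$ which vanishes at $x_{l+1},\dots,x_m$. For each $j>l$, this function has an $x$-derivative $h_j$, and there is an index $i_j$, such that
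\[
h_j(x_j;x_1,\dots,x_l,t)=0,\qquad \partial_{i_j}h_j(x_j;x_1,\dots,x_l,t)\ne0.
\]
There are countably many choices of the labeling, the minor, and the derivatives. Fix one choice, and freeze all coordinates of the receivers except the $m-l$ coordinates $(x_j)_{i_j}$. By the displayed conditions, these coordinates are locally $\beta$-H\"older functions of $t$. They range over a set of dimension at most $p/\beta<m-l$, which is null in $\R^{m-l}$. The sets involved are $\sigma$-compact, and Fubini's theorem completes the proof.
\end{proof}

\begin{proposition}\label{ps:generic}
If $m\ge3d$, then almost every configuration in $U^m$ is admissible. If $V\in C^1$ and $m\ge d(d+5)/2$, then almost every configuration is strongly admissible.
\end{proposition}

\begin{proof}
Condition (R1) holds almost everywhere. For (R2), apply Lemma \ref{lm:count} to the families (i) and (ii) of Lemma \ref{lm:span}, with $q=2$, $p\le2d$, and $\beta$ close to $1$. This is possible because $3d-1>2d$.

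For (R3), note that $3d\ge r$ when $d=2,3$. For almost every $y$, the determinant of the reduced jets of $G(x_1,\cdot),\dots,G(x_r,\cdot)$ at $y$ is a nonzero analytic function on $U^r$. Hence (R3) follows from Fubini's theorem.

For the last assertion, apply Lemma \ref{lm:count} to the family (iii), with $q=r$ and $p=d$. Here $m-r+1\ge d+1$.
\end{proof}

\section{Inverse scattering problem}\label{sec:inverse}

We now compare two models, whose objects carry the subscripts $1$ and $2$. The receivers are the same for both and lie outside $\overline{D_1}\cup\overline{D_2}$. They are required to be admissible only for the first model.

\subsection{Uniqueness}

Two classical theorems are needed. By Liouville's theorem in the form of \cite{H58}, a $C^1$ map of a domain in $\R^3$ whose differential is everywhere a nonzero multiple of an orthogonal matrix is a M\"obius transformation. By Rad\'o's theorem \cite[Chapter 12]{R87}, a continuous function on a planar domain which is holomorphic off its zero set is holomorphic.

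Suppose that $g_2(D_2)\subset\mathcal C_1$. Let $D_2'=\{y\in D_2:g_2(y)\neq0\}$. This set is open, and it is nonempty by unique continuation. By (R2), there are unique continuous maps $\Psi:D_2'\to\overline{D_1}$ and $c:D_2'\to\C_*$ such that
\begin{equation}\label{eq:relabel}
g_2=c\;g_1\circ\Psi.
\end{equation}

\begin{proposition}\label{ps:rigid}
Let both media satisfy Assumption \ref{as:f}, let the receivers be admissible for $(V_1,D_1)$, and let $g_2(D_2)\subset\mathcal C_1$. Then $\Psi$ and $c$ are of class $C^1$. If $\det D\Psi$ is not identically zero, then the following hold.
\begin{itemize}
\item[(i)] The function $g_2$ has no zeros in $\overline{D_2}$. The map $\Psi$ is M\"obius if $d=3$, and holomorphic or antiholomorphic if $d=2$. Moreover, $V_2=\lambda^2V_1\circ\Psi$ in $D_2$, where $D\Psi D\Psi^\top=\lambda^2I$.
\item[(ii)] If also $\mathcal C_1\subset\overline{\mathcal C_2}$, then $D_1=D_2$ and $V_1=V_2$.
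\end{itemize}
\end{proposition}

\begin{proof}
Fix $y_0\in D_2'$ and choose a component $g_2^j$ which is nonzero at $y_0$. By (R2), $g_1/g_1^j$ is an immersion near $\Psi(y_0)$. Hence there is a real linear map $\pi:\C^m\to\R^d$ such that $\theta=\pi(g_1/g_1^j)$ is a local $C^1$ diffeomorphism there. Near $y_0$,
\begin{equation}\label{eq:Psi}
\Psi=\theta^{-1}\circ\pi(g_2/g_2^j),\qquad c=g_2^j/(g_1^j\circ\Psi),
\end{equation}
so both maps are $C^1$.

Let $O$ be a connected component of $\{\det D\Psi\ne0\}$. On $O$, the inner maps of these compositions are local $C^1$ diffeomorphisms, which preserve null sets. Therefore $\Psi,c\in W^{2,p}_{\rm loc}(O)$, and the chain rule holds almost everywhere.

(i) Write $D\Psi D\Psi^\top=\lambda^2I+S$ with $S$ trace-free and $\lambda\ge0$. Apply $\Delta+V_2$ to \eqref{eq:relabel} and use $\Delta g_1=-V_1g_1$. This gives
\begin{equation}\label{eq:chain}
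J_1(\Psi)\big(\Delta c+cV_2-c\lambda^2V_1\circ\Psi,\ c\Delta\Psi+2D\Psi\nabla c,\ cS\big)=0.
\end{equation}
By (R3), all three entries vanish almost everywhere in $O$. In particular, $S=0$. Thus $\Psi|_O$ is M\"obius if $d=3$, and holomorphic or antiholomorphic if $d=2$.

For such maps, $c_0=\lambda^{(d-2)/2}$ satisfies
\[
\Delta c_0=0,\qquad c_0\Delta\Psi+2D\Psi\nabla c_0=0.
\]
For $d=3$ these identities express the invariance of harmonic functions under the Kelvin transform. The second entry of \eqref{eq:chain} now shows that $c/c_0$ is constant on $O$. The first entry then gives $V_2=\lambda^2V_1\circ\Psi$ in $O$.

The conformal factor of a M\"obius map is bounded below on bounded sets. Hence, in either dimension, $|c|$ and $|g_2|$ are bounded below on $O$, and $\overline O\cap D_2\subset D_2'$.

If $d=3$, then $D\Psi$ is invertible on $\overline O\cap D_2$ by continuity. Thus $O$ is closed in $D_2$, and $O=D_2$. If $d=2$, then $D\Psi=0$ on $\partial O\cap D_2$. Extend the complex derivative of $\Psi$, or of $\overline\Psi$, by zero from $O$ to $D_2$. By Rad\'o's theorem the extension is holomorphic, so $D_2\setminus O$ is discrete. In both cases (i) follows by continuity.

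(ii) By (i), $\mathcal C_2$ is closed and $\Psi$ extends continuously to $\overline{D_2}$. The inclusion $\mathcal C_1\subset\mathcal C_2$ gives $\Psi(\overline{D_2})=\overline{D_1}$. Since $\Psi$ is open on $D_2$, any point $z\in\partial D_1$ is the image of a point $y\in\partial D_2$. We have $V_1=\kappa^2$ near $z$ and $V_2=\kappa^2$ near $y$. As $\kappa\ne0$, it follows that $\lambda=1$ on an open subset of $D_2$.

Consequently, $\Psi$ is a Euclidean isometry and $c$ is constant. Moreover, $\Psi(D_2)=D_1$ and $V_2=V_1\circ\Psi$ in all of $\R^d$. Hence $G_2(x,y)=G_1(\Psi x,\Psi y)$, and \eqref{eq:relabel} becomes
\[
G_1(\Psi x_j,\cdot)=c\,G_1(x_j,\cdot)\quad\text{in }D_1.
\]
By unique continuation, this holds in $\R^d\setminus\{x_j,\Psi x_j\}$. Comparing the singularities gives $\Psi x_j=x_j$ for all $j$. By (R1), $\Psi$ is the identity.
\end{proof}

\begin{theorem}\label{tm:unique}
Let both models satisfy Assumption \ref{as:f}, with arbitrary Gaussian parts and Gaussian measurement errors. Let the receivers be admissible for $(V_1,D_1)$, which holds for almost every configuration in $U^m$ if $m\ge3d$. If $P_1=P_2$, then
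\[
V_1=V_2,\qquad D_1=D_2,\qquad \nu_1=\nu_2.
\]
\end{theorem}

\begin{proof}
The equality of the laws gives $\Lambda_1=\Lambda_2$. Taking $A=\C^m\setminus\mathcal C_1$ in \eqref{eq:Lambda}, we see that the open set $\{y\in D_2:g_2(y)\notin\mathcal C_1\}$ carries no $\nu_2$-mass. By Assumption \ref{as:f}, it is empty. The same argument with the indices exchanged gives $\mathcal C_1\subset\overline{\mathcal C_2}$.

Suppose that $\det D\Psi\equiv0$. By Sard's theorem, the $\sigma$-compact set $\Psi(D_2')$ has Lebesgue measure zero. Let
\[
A=\{ag_1(z):a\in\C_*,\ z\in\Psi(D_2')\}.
\]
By (R2) and the absolute continuity of $\nu_1$ in $y$, we have $\Lambda_1(A)=0$. On the other hand, $\Lambda_2(A)=\nu_2(D_2'\times\C_*)>0$. This is a contradiction.

Proposition \ref{ps:rigid} now gives $V_1=V_2$ and $D_1=D_2$. Finally, $(y,a)\mapsto ag_1(y)$ is continuous and injective on $\overline{D_1}\times\C_*$, so \eqref{eq:Lambda} gives $\nu_1=\nu_2$.
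\end{proof}

\begin{remark}
If the medium is random and stays fixed while the snapshots are taken, the theorem recovers its realization. An example is $n=1+\chi B^H$, where $B^H$ is a fractional Brownian field and $\chi\in C_0^\infty(D)$. Note also that the proof of part (i) of Proposition \ref{ps:rigid} uses only (R2), (R3), and the equations near $\overline{D_i}$. Thus, even behind an arbitrary unknown scatterer, the medium in the source region is determined up to a conformal map whenever these two conditions hold.
\end{remark}

\subsection{Stability}

Fix $D$, a compact set $K\subset D$, a noninteger $s>4$, and $M>1$. Let
\[
\mathcal V=\{V:\Im V\ge0,\ \supp(V-\kappa^2)\subset K,\ \|V-\kappa^2\|_{C^s}\le M\}.
\]
This set is compact in $C^{4,\beta}$ for small $\beta>0$. By Schauder estimates, $g$ depends continuously on $V\in\mathcal V$ in $C^6$ near $\overline D$. Two classes of sources are considered.

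\begin{itemize}
\item[(P)] \emph{Poisson sources.} Here $f=\int a\delta_y\,\Pi(dy,da)$ and $\zeta=0$, with $\nu(D\times\C_*)\le M$ and $\int\min(|a|,1)\,\nu(y,da)\ge1/M$ for almost every $y\in D$.
\item[(S)] \emph{Stable sources.} Here $\alpha\in(0,2)$ is fixed and $\nu(y,da)=\varrho(y)\nu_\alpha(da)$, with $1/M\le\varrho\le M$. The measure $\nu_\alpha$ is symmetric and satisfies $\nu_\alpha(tA)=t^{-\alpha}\nu_\alpha(A)$ for $t>0$ and $\nu_\alpha(|a|>1)=1$. The Gaussian part $Y=\langle f_G,g\rangle+\zeta$ is arbitrary, subject to $\E|Y|^2\le M$.
\end{itemize}

Call a real function $\varphi$ on $\C^m$ a unit test function if $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1$. The data are compared in the bounded Lipschitz distance
\[
\delta=d_{\rm BL}(P_1,P_2)=\sup_\varphi\Big|\int\varphi\,d(P_1-P_2)\Big|,
\]
where the supremum is over unit test functions. An additional error of mean size $\varepsilon$ in the snapshots, whatever its distribution, changes the law by at most $\varepsilon$ in this distance. We also set
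\begin{gather*}
\|W\|_{-t}=\sup\{|\langle W,\varphi\rangle|:\|\varphi\|_{C^t(\R^d)}\le1\},\\
\mathcal E=\int_D\big(|g_2|\dist(g_2,\mathcal C_1)+|g_1|\dist(g_1,\mathcal C_2)\big)dy.
\end{gather*}
The constants in $\lesssim$ may depend on the fixed parameters, the receivers, and $V_1$. They do not depend on $V_2$ or on the sources within their class.

The first step passes from the laws to the cones. For Poisson sources we use the convolution logarithm, as in decompounding \cite{BG03}.

\begin{lemma}\label{lm:law}
Let $V_1,V_2\in\mathcal V$. If both sources are in class {\rm(P)}, then $\mathcal E\lesssim\delta$, and
\begin{equation}\label{eq:decomp}
\Big|\int\varphi\,d(\Lambda_1-\Lambda_2)\Big|\lesssim\delta
\end{equation}
for all unit test functions with $\varphi(0)=0$. If both sources are in class {\rm(S)}, then $\mathcal E\lesssim\delta^{1/5}$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is positive and small.

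\emph{Class} (P). Let $\Sigma_i=\Lambda_i-\Lambda_i(\C^m\setminus\{0\})\delta_0$ and $\Sigma=\Sigma_1-\Sigma_2$. Then $P_i=\exp^*(\Sigma_i)$, where $\exp^*$ is the convolution exponential. Set
\[
E=\exp^*(\Sigma)-\delta_0=(P_1-P_2)*\exp^*(-\Sigma_2).
\]
The last factor has total variation at most $e^{2M}$. Hence $|\int\varphi\,dE|\le e^{2M}\delta$ for unit test functions.

Let $\eta$ be a real even Schwartz function with $\hat\eta(t)=1$ for $|t|\le1$ and $\hat\eta(t)=0$ for $|t|\ge2$. Put $\eta_h=h^{-2m}\eta(\cdot/h)$. By duality, $F=E*\eta_h$ satisfies $\|F\|_{L^1}\le C_0\delta/h$ for $h\le1$. Choose $h=2C_0\delta$, so that $\|F\|_{L^1}\le1/2$.

On the ball $|t|\le1/h$ we have $e^{\hat\Sigma}=1+\hat F$, and $\hat\Sigma(0)=0$. By continuity, $\hat\Sigma$ is the principal logarithm of $1+\hat F$ there. Therefore
\[
\Sigma*\eta_{2h}=E*Q*\eta_{2h},\qquad Q=\sum_{j\ge0}\frac{(-F)^{*j}}{j+1},
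\]
and $Q$ has total variation at most $2$. Since $\|\varphi-\varphi*\eta_{2h}\|_\infty\lesssim h$, we obtain \eqref{eq:decomp}.

Now take $\varphi=\min(\dist(\cdot,\mathcal C_1),1)$. Then $\int\varphi\,d\Lambda_1=0$, while
\[
\int\varphi\,d\Lambda_2\ge\frac1M\int_D\min(\dist(g_2,\mathcal C_1),1)\,dy\gtrsim\int_D|g_2|\dist(g_2,\mathcal C_1)\,dy.
\]
The last step uses the uniform bound on $g_2$. Exchanging the indices gives $\mathcal E\lesssim\delta$.

\emph{Class} (S). Let $\varphi$ be a unit test function which vanishes on the unit ball. For $R\ge1$, put $\varepsilon=R^{-\alpha}$ and $\tau=R^{-1/4}$. For either model, $Z/R$ has L\'evy measure $\varepsilon\Lambda$. Write $Z/R=Z'+Z''$, where $Z'$ is the sum of the jumps larger than $\tau$, and the independent remainder $Z''$ includes $Y/R$. The number of jumps in $Z'$ is Poisson with mean
\[
\ell\lesssim\varepsilon\tau^{-\alpha}=\varepsilon^{3/4}.
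\]
By the symmetry and homogeneity of $\Lambda$,
\[
\E|Z''|^2\lesssim\varepsilon\tau^{2-\alpha}+R^{-2}\lesssim\varepsilon,\qquad
\E|Z''|^4\lesssim\varepsilon\tau^{4-\alpha}+\varepsilon^2\lesssim\varepsilon^{5/4}.
\]

We split $\E\varphi(Z/R)$ according to the number of jumps in $Z'$. The event of no jump contributes at most $\mathbb P(|Z''|>1)\lesssim\varepsilon^{5/4}$. One jump contributes $\varepsilon\int\varphi\,d\Lambda+O(\varepsilon\ell+\ell\,\E|Z''|)$. Two or more jumps contribute $O(\ell^2)$. Hence
\[
\E\varphi(Z/R)=\varepsilon\int\varphi\,d\Lambda+O(\varepsilon^{5/4}).
\]
Since $\varphi(\cdot/R)$ is a unit test function, the choice $\varepsilon=\delta^{4/5}$ gives
\[
\Big|\int\varphi\,d(\Lambda_1-\Lambda_2)\Big|\lesssim\delta/\varepsilon+\varepsilon^{1/4}\lesssim\delta^{1/5}.
\]

Take $\varphi(z)=\min(\dist(z,\mathcal C_1),(|z|-1)_+,1)$. If $g_2\ne0$ and $|a|>2/|g_2|$, then $\varphi(ag_2)\ge\dist(g_2,\mathcal C_1)/|g_2|$. These amplitudes have $\nu_\alpha$-measure $(|g_2|/2)^\alpha$. Thus
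\[
\int\varphi\,d\Lambda_2\gtrsim\int_{g_2\ne0}|g_2|^{\alpha-1}\dist(g_2,\mathcal C_1)\,dy\gtrsim\int_D|g_2|\dist(g_2,\mathcal C_1)\,dy.
\]
The proof is finished as before.
\end{proof}

The second step passes from the cones to the medium. Write $g=g_1$, $J=J_1$, and $L=\Delta+V_1$, and let $\mathcal R$ be the resolvent of $L$. For a complex vector field $X$, set
\[
\mathcal SX=\tfrac12(DX+DX^\top)-\tfrac1d(\dv X)I.
\]
Away from the receivers, $Lg=0$ and $L\nabla g=-(\nabla V_1)g$. Hence, for any function $\gamma$,
\begin{equation}\label{eq:comm}
L(\gamma g+X\cdot\nabla g)=J\Big(\Delta\gamma-X\cdot\nabla V_1-\tfrac2dV_1\dv X,\ 2\nabla\gamma+\Delta X,\ 2\mathcal SX\Big).
\end{equation}

\begin{proposition}\label{ps:cone}
Let the receivers be strongly admissible for $V_1\in\mathcal V$. Then $\|V_2-V_1\|_{-4}\lesssim\mathcal E$ for all $V_2\in\mathcal V$.
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of media $V_2\in\mathcal V$ along which $W=V_2-V_1\ne0$ and $\mathcal E=o(\|W\|_{-4})$. We suppress the index and pass to subsequences freely.

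\emph{Step 1: $W\to0$ in $C^4$.} By compactness, $V_2\to V_*\in\mathcal V$ and $g_2\to g_*$. Since $\mathcal E\to0$, we have $g_*(D)\subset\mathcal C_1$. By \eqref{eq:Psi}, the corresponding maps $\Psi$ and $c$ are now $C^2$. Thus \eqref{eq:chain} holds at every point where $g_*\ne0$, and strong admissibility gives $D\Psi D\Psi^\top=\lambda^2I$ there.

If $\det D\Psi\equiv0$, then $\Psi$ is locally constant. In that case $G_*(x_1,\cdot)$ and $G_*(x_2,\cdot)$ are linearly dependent on an open set. This contradicts unique continuation, because their singularities are at different points.

Proposition \ref{ps:rigid}(i) therefore shows that $g_*\ne0$ on $\overline D$. It follows that $\dist(g,\mathcal C_2)\to\dist(g,\mathcal C_*)$, and so $\mathcal C_1\subset\mathcal C_*$. By Proposition \ref{ps:rigid}(ii), $V_*=V_1$.

\emph{Step 2: a formula for $W$.} The difference $w=g_2-g$ satisfies
\[
Lw=-Wg-Ww,\qquad w=-\mathcal R(Wg_2).
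\]
By Step 1,
\begin{equation}\label{eq:quad}
\|w\|_{L^2(D)}^2\lesssim\|W\|_{L^2}^2\le\|W\|_{C^4}\|W\|_{-4}=o(\|W\|_{-4}).
\end{equation}
At each $y\in\overline D$, decompose
\[
w=\gamma g+X\cdot\nabla g+e,
\]
where $e$ is orthogonal to the complex span of $g,\partial_1g,\dots,\partial_dg$. These vectors are independent, so $\gamma$ and $X$ are linear functions of $w$ with fixed $C^5$ coefficients.

Let $ag(y')$ be a point of $\mathcal C_1$ nearest to $g_2(y)$. Then $|ag(y')-g(y)|\le2|w(y)|$. By \eqref{eq:bilip} and Taylor's formula, $ag(y')-g(y)$ lies within $O(|w(y)|^2)$ of the above span. Hence
\[
|e|\lesssim\dist(g_2,\mathcal C_1)+|w|^2.
\]
Since $|g_2|$ is eventually bounded below on $\overline D$, we get
\begin{equation}\label{eq:e}
\|e\|_{L^1(D)}\lesssim\mathcal E+\|w\|^2_{L^2(D)}=o(\|W\|_{-4}).
\end{equation}

Put $F=-Ww-Le$. By \eqref{eq:quad} and \eqref{eq:e},
\begin{equation}\label{eq:F}
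|\langle F,\psi\rangle|\le o(\|W\|_{-4})\|\psi\|_{C^2},\qquad\psi\in C_0^2(D;\C^m).
\end{equation}
The map $J$ has the left inverse $(J^*J)^{-1}J^*$, whose coefficients are $C^4$. Let $(F_0,F_1,F_2)$ be the image of $F$ under it. Then \eqref{eq:comm} gives
\begin{equation}\label{eq:system}
\begin{gathered}
W+\Delta\gamma-X\cdot\nabla V_1-\tfrac2dV_1\dv X=F_0,\\
2\nabla\gamma+\Delta X=F_1,\qquad 2\mathcal SX=F_2.
\end{gathered}
\end{equation}
We have $\dv\dv\mathcal SX=(1-\frac1d)\Delta\dv X$. Eliminating $\Delta\gamma$ from \eqref{eq:system}, we obtain
\begin{equation}\label{eq:W}
W=F_0-\tfrac12\dv F_1+\tfrac{d}{4(d-1)}\dv\dv F_2+X\cdot\nabla V_1+\tfrac2dV_1\dv X.
\end{equation}

\emph{Step 3: a nonzero limit.} Fix $\chi\in C_0^\infty(D)$ equal to $1$ near $K$. Pair \eqref{eq:W} with $\chi\varphi$, where $\|\varphi\|_{C^4}\le1$. By \eqref{eq:F}, the first three terms contribute $o(\|W\|_{-4})$, uniformly in $\varphi$.

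After an integration by parts, the last two terms contribute $\langle w,\psi\rangle$, where $\psi$ is supported in $\supp\chi$ and bounded in $C^3$. Now
\begin{equation}\label{eq:dual}
\langle w,\psi\rangle=-\langle W,\chi\,g_2\cdot\mathcal R\psi\rangle,
\end{equation}
and $\chi g_2\cdot\mathcal R\psi$ is bounded in $C^{9/2}$ by Schauder estimates. Consequently,
\[
\|W\|_{-4}\lesssim\|W\|_{-9/2}
\]
far enough along the sequence.

By the Arzel\`a--Ascoli theorem and duality, a subsequence of $W/\|W\|_{-4}$ converges in the norm $\|\cdot\|_{-9/2}$, and also weakly against $C^4$ functions. Its limit $\widetilde W$ is supported in $K$. By the last inequality, $\widetilde W\ne0$.

\emph{Step 4: the limit is zero.} Divide $w$, $\gamma$, and $X$ by $\|W\|_{-4}$. By \eqref{eq:dual}, the quotients converge against $C_0^3(D)$ functions. Denote their limits by $\tilde w$, $\tilde\gamma$, and $\widetilde X$, so that $\tilde w=-\mathcal R(\widetilde Wg)$. From \eqref{eq:e}--\eqref{eq:W}, we have in $D$
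\begin{gather*}
\tilde w=\tilde\gamma g+\widetilde X\cdot\nabla g,\qquad \mathcal S\widetilde X=0,\qquad 2\nabla\tilde\gamma+\Delta\widetilde X=0,\\
\widetilde W=\widetilde X\cdot\nabla V_1+\tfrac2dV_1\dv\widetilde X.
\end{gather*}
The divergence of $\mathcal S\widetilde X=0$ is the elliptic system $\Delta\widetilde X+(1-\frac2d)\nabla\dv\widetilde X=0$. Hence $\widetilde X$ is real analytic. In $D\setminus K$, the formula for $\widetilde W$ reduces to $\kappa^2\dv\widetilde X=0$. Thus $\dv\widetilde X=0$ throughout $D$.

The symmetric gradient of $\widetilde X$ therefore vanishes. So $\widetilde X(y)=b+Ay$ with $A$ skew-symmetric, and $\tilde\gamma$ is constant. Extending them to $\R^d$, we have $\widetilde W=\widetilde X\cdot\nabla V_1$ everywhere.

By \eqref{eq:comm}, the function
\[
\tilde\gamma\,G_1(x_j,\cdot)+\widetilde X\cdot\nabla G_1(x_j,\cdot)
\]
solves $Lv=-\widetilde WG_1(x_j,\cdot)$ in $\R^d\setminus\{x_j\}$. So does the $j$th component of $-\mathcal R(\widetilde Wg)$, which is smooth near $x_j$. The two agree in $D$, and hence in $\R^d\setminus\{x_j\}$.

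The leading singularity of the displayed function is a nonzero constant times $\widetilde X(x_j)\cdot(y-x_j)/|y-x_j|^d$. It follows that $\widetilde X(x_j)=0$ for all $j$. By (R1), $\widetilde X=0$. Then $\widetilde W=0$, which is a contradiction.
\end{proof}

\begin{theorem}\label{tm:stable}
Let the receivers be strongly admissible for $V_1\in\mathcal V$, which holds for almost every configuration in $U^m$ if $m\ge d(d+5)/2$. Let $\vartheta=1$ for class {\rm(P)} and $\vartheta=1/5$ for class {\rm(S)}. There is a constant $C$ such that, for every $V_2\in\mathcal V$ and any two sources in the class,
\[
\|V_1-V_2\|_{-4}\le C\delta^{\vartheta},\qquad\|V_1-V_2\|_{L^1}\le C\delta^{\frac{\vartheta s}{s+4}}.
\]
In class {\rm(P)}, if the amplitudes of both sources are bounded by $M$, then the strengths satisfy $\|\mu_1-\mu_2\|_{-1}\le C\delta^{s/(s+4)}$.
\end{theorem}

\begin{proof}
The first estimate follows from Lemma \ref{lm:law} and Proposition \ref{ps:cone}. For the second, let $W=V_2-V_1$. Take a compactly supported mollifier $\eta_h$ whose moments of orders $1,\dots,\lfloor s\rfloor$ vanish. For $h\le1$,
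\[
\|W\|_{L^1}\le\|W-W*\eta_h\|_{L^1}+\|W*\eta_h\|_{L^1}\lesssim h^s+h^{-4}\|W\|_{-4}.
\]
Optimizing in $h$ gives the estimate.

For the strengths, let $\varphi$ be real with $\|\varphi\|_{C^1}\le1$. By \eqref{eq:bilip}, the function $ag_1(y)\mapsto|a|^2\varphi(y)$ is Lipschitz on the part $|a|\le M$ of $\mathcal C_1$. Extend it to a bounded Lipschitz function $\phi$ on $\C^m$. Then
\[
\int\phi\,d\Lambda_1=\langle\mu_1,\varphi\rangle,\qquad
\int\phi\,d\Lambda_2=\langle\mu_2,\varphi\rangle+O(\|g_1-g_2\|_{L^1(D)}).
\]
Since $\|g_1-g_2\|_{L^1(D)}\lesssim\|W\|_{L^1}$, the assertion follows from \eqref{eq:decomp}.
\end{proof}

\begin{corollary}
In the setting of Theorem \ref{tm:stable}, let the true source belong to {\rm(S)}, or to {\rm(P)} with bounded amplitudes. Let $P^N$ be the empirical law of $N$ independent snapshots. Choose measurably a model in the class whose law minimizes the distance to $P^N$ up to $1/N$, and let $\widehat V$ be its medium. Then
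\[
\E\|\widehat V-V_1\|_{L^1}\le CN^{-b},
\]
where $b>0$ depends only on $m$ and $s$, and on $\alpha$ in class {\rm(S)}.
\end{corollary}

\begin{proof}
We have $\E|Z|^p<\infty$ with $p=1$ in class (P) and $p=\alpha/2$ in class (S). Dividing $[-R,R]^{2m}$ into cubes of side $h$ gives
\[
\E\,d_{\rm BL}(P^N,P_1)\lesssim h+R^{-p}+(R/h)^mN^{-1/2}.
\]
For suitable $R$ and $h$, this is a negative power of $N$. The chosen law is within $2d_{\rm BL}(P^N,P_1)+1/N$ of $P_1$. It remains to apply Theorem \ref{tm:stable} and Jensen's inequality.
\end{proof}

\subsection{Optimality and the Gaussian case}

The loss of four derivatives has a simple cause. The two leading orders of the response to a real oscillatory change of the medium can be imitated by changing the amplitudes and moving the emitters.

\begin{proposition}\label{ps:sharp}
Assume that $K$ has an interior point, $M>|D|$, and $V_1\in\mathcal V$ satisfies $\|V_1-\kappa^2\|_{C^s}<M$. For any receivers and all small $h>0$, there are $V_2\in\mathcal V$ and two sources in class {\rm(P)} such that
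\[
\|V_1-V_2\|_{L^1}\gtrsim h^s,\qquad\delta\lesssim h^{s+4}.
\]
Hence the exponent $s/(s+4)$ cannot be increased, and the first estimate of Theorem \ref{tm:stable} fails if $\|\cdot\|_{-4}$ is replaced by $\|\cdot\|_{-t}$ with $0<t<4$.
\end{proposition}

\begin{proof}
Let $\chi\ne0$ be a small real smooth function supported in the interior of $K$. Define
\[
\psi=h^{s+4}\chi(y)\cos(y_1/h),\qquad W=\Delta^2\psi,\qquad\gamma=-\Delta\psi,\qquad X=2\nabla\psi.
\]
Then $V_2=V_1+W\in\mathcal V$ and $\|W\|_{L^1}\gtrsim h^s$. With $w=g_2-g$, formula \eqref{eq:comm} gives
\[
L(w-\gamma g-X\cdot\nabla g)=-Ww-4D^2\psi:D^2g+2(\nabla\psi\cdot\nabla V_1)g.
\]
The term $Ww$ is $O(h^{2s})$ in $L^2$. The other two terms are $O(\|\psi\|_{L^2})=O(h^{s+4})$ in $H^{-2}$. Since $s>4$ and $\mathcal R$ maps $H^{-2}_{\rm comp}$ to $L^2_{\rm loc}$, Taylor's formula yields
\[
\big\|g_2-(1+\gamma)\,g(\cdot+X)\big\|_{L^2(D)}\lesssim h^{s+4}.
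\]

Let the second source have uniform intensity $1$ in $D$ and amplitudes $\pm1$ with equal probability. Obtain the first source from it by the map
\[
(y,a)\mapsto\big(y+X(y),(1+\gamma(y))a\big).
\]
For small $h$, both sources belong to (P). In this coupling,
\[
\delta\le\E|Z_1-Z_2|\lesssim h^{s+4}.
\]
Finally, a Lipschitz estimate in $\|\cdot\|_{-t}$ would give the exponent $s/(s+t)$ by the interpolation in the proof of Theorem \ref{tm:stable}.
\end{proof}

\begin{proposition}\label{ps:gauss}
Let $f=f_G$ be a fixed Gaussian source, let $V$ be a medium as in Assumption \ref{as:f}, and let $m$ be arbitrary. There are arbitrarily small real functions $W\in C_0^\infty(D)$, $W\neq0$, such that $V+W$ and $V-W$ give the same law at the receivers.
\end{proposition}

\begin{proof}
The law is determined by its mean and covariance, that is, by $q=2m+m(2m+1)$ real numbers. These depend continuously on the medium. Apply the Borsuk--Ulam theorem on a small sphere in a $(q+1)$-dimensional space of real functions in $C_0^\infty(D)$.
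\end{proof}

\section{Conclusion}\label{sec:conc}

A non-Gaussian white noise source which covers the inhomogeneity allows the medium and the L\'evy measure of the source to be recovered together. One frequency and a fixed number of exterior receivers are enough. For Poisson and stable sources the recovery of the medium is H\"older stable, and in the Poisson case the exponent is optimal. None of this holds with finitely many receivers if the source is Gaussian.

Several questions remain. We do not know the smallest possible number of receivers, the optimal exponent for stable sources, or the minimax statistical rate. The Gaussian problem with a continuum of receivers is not settled here. If the L\'evy noise is smoothed by a fractional power of the Laplacian, in analogy with the model of \cite{LW}, then the generators of the cone satisfy a nonlocal equation, and Proposition \ref{ps:rigid} no longer applies. For the Maxwell equations, each emitter produces a subspace of data instead of a line, and it would be of interest to find the corresponding rigidity theorem.

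\end{document}
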